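\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Integrality on overlapping Gaussian mixtures]{Cutoff for integrality of $K$-means relaxations on overlapping Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

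\begin{abstract}
We study the $K$-means problem for $n$ points from a Gaussian mixture in dimension $p\le n$, with noise variance $\sigma^2$ and a bounded number of clusters of comparable sizes. We prove that a semidefinite relaxation of polynomial size returns the exact global optimum once the squared separation of the centers exceeds $(1+\alpha)4\sigma^2\log p$ and is large compared with $\sigma^2$. This condition does not involve $n$, and it covers mixtures whose labels cannot be recovered. The constant $4$ is best possible. Without the semidefinite constraint, the critical order is $\sigma^2\sqrt p$.
\end{abstract}
\maketitle

\section{Introduction}

Consider observations $X_1,\dots,X_n\in\R^p$ whose indices fall into $K\ge2$ unknown groups $G_1^*,\dots,G_K^*$, and suppose that
\begin{equation}\label{eq:model}
X_i=\mu_k+\varepsilon_i\quad\text{for } i\in G_k^*,\qquad \varepsilon_1,\dots,\varepsilon_n\ \text{ independent } N(0,\sigma^2I_p).
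\end{equation}
Put $\Delta_{kl}=\|\mu_k-\mu_l\|$ and $\Delta=\min_{k\ne l}\Delta_{kl}>0$. Maximizing the likelihood jointly over the centers and the groups leads to the $K$-means problem
\begin{equation}\label{eq:kmeans}
\min_{G_1\sqcup\dots\sqcup G_K=[n]}\ \sum_{k=1}^K\sum_{i\in G_k}\Big\|X_i-\frac1{|G_k|}\sum_{j\in G_k}X_j\Big\|^2 .
\end{equation}
This problem is $\mathsf{NP}$-hard already for $K=2$~\cite{ADHP}, and solving it by enumerating Voronoi partitions takes time $n^{O(Kp)}$~\cite{IKI}. A convex relaxation of~\eqref{eq:kmeans} is called \emph{tight}, or integral, if it has a unique solution and this solution is a partition. A tight relaxation finds the global optimum and also proves that it is optimal.

The known tightness guarantees for random data go through exact recovery: one builds a dual certificate for the planted partition. For equal cluster sizes, Chen and Yang~\cite{CY} showed in this way that the semidefinite program (SDP) of Peng and Wei~\cite{PW} is tight when $\Delta^2$ is above
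\begin{equation}\label{eq:CY}
4\sigma^2\Big(1+\sqrt{1+\frac{Kp}{n\log n}}\Big)\log n ,
\end{equation}
and that no method recovers the labels below this value. For fixed $K$ and $p\le n$, the value~\eqref{eq:CY} is $(8+o(1))\sigma^2\log n$.

Any fixed mixture falls below~\eqref{eq:CY} once the sample is large. A positive fraction of the points then lie closer to a wrong center. The minimizer of~\eqref{eq:kmeans} becomes an implicit function of the whole sample, and some points lie extremely close to its cell boundaries. Awasthi, Bandeira, Charikar, Krishnaswamy, Villar and Ward~\cite{ABCKVW} posed the integrality of clustering relaxations in this overlapping regime as an open direction, the obstacle being that there is no ground truth around which to build a certificate. Experiments suggest that integrality does survive. De Rosa, Khajavirad and Wang~\cite{DKW} found that the linear program (LP) of~\cite{DK} is almost always tight, including on data where the Peng--Wei SDP is not. Their analysis covers $K=2$ and, for random data, clusters with disjoint supports. This leaves the following problem:
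\begin{quote}
\emph{can a convex relaxation of polynomial size solve $K$-means exactly when the Gaussian components overlap, and what separation does it need?}
\end{quote}

We answer this question for $p\le n$ and a bounded number of clusters of comparable sizes. When the inequalities of~\cite{DK} are added to the Peng--Wei SDP, the critical value of $\Delta^2$ is
\begin{equation}\label{eq:cutoff}
\overline\Delta^2=4\sigma^2\log p .
\end{equation}
Thus the dimension takes the place of the sample size. Even for $p=n$, the value~\eqref{eq:cutoff} is asymptotically half of~\eqref{eq:CY}. We also show that the LP alone is tight, for every fixed $K$, when $\Delta^2$ is a large multiple of $\sigma^2\sqrt p$. To our knowledge these are the first tightness results for a $K$-means relaxation below the exact recovery threshold.

Our starting point is the central device of~\cite{CY}, a block-wise rank-one dual multiplier built from the margins of the points after the bias $p\sigma^2$ has been removed from the Gram matrix. We apply it at the unknown optimum instead of the planted partition. This requires two new ingredients. The first is a deterministic inequality that lets the multiplier tolerate arbitrarily small margins, provided that there are not too many at any scale. The second is a joint anti-concentration bound for the margins of the global optimum.

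\subsection{Related work}
Block-wise rank-one multipliers for the Peng--Wei SDP appear, before~\cite{CY}, in~\cite{IMPV,LLLSW}. Below the exact recovery threshold, this SDP is known to give small misclassification error after rounding~\cite{MVW,FC,GV} and to certify approximate optimality~\cite{MV}. These results do not produce the minimizer of~\eqref{eq:kmeans}. Triangle inequalities for $K$-means go back to~\cite{PX} and are used in exact SDP-based solvers~\cite{AH,PSW}. The larger family that we use is due to~\cite{DK}. Inputs on which the LP is never tight are given in~\cite{DKW}.

Tightness without exact recovery was raised for general likelihood relaxations in~\cite{BKS}, and proved for angular synchronization, a continuous problem, in~\cite{BBS}. Among discrete problems, triangle inequalities make the Max-Cut SDP integral on stable instances~\cite{MMV}, and minimum bisections of sparse planted graphs can be found by treating a well-behaved core separately from the remaining vertices~\cite{CO}. We use a similar division. Our anti-concentration bound is in the spirit of the winner gap of Beier and V\"ocking~\cite{BV} and of the smoothed analysis of Lloyd's algorithm~\cite{AMR}. Our lower bound for the SDP rests on the classical pentagonal inequality~\cite{DL}.

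\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\ip AB=\tr(A^TB)$, $\one_F$ for the indicator vector of $F\subset[n]$, and $\one=\one_{[n]}$. Maximum and minimum are denoted by $\vee$ and $\wedge$. The noise matrix is $\cE=(\varepsilon_1,\dots,\varepsilon_n)$. Given disjoint nonempty sets $G_1,\dots,G_K$ of sizes $n_1,\dots,n_K$, the row means and block means of a symmetric matrix $A$ are
\[
\bar A_{il}=\frac1{n_l}\sum_{j\in G_l}A_{ij},\qquad \tilde A_{kl}=\frac1{n_k}\sum_{i\in G_k}\bar A_{il}.
\]
The minimizer of~\eqref{eq:kmeans} is $\hat G$, with ties broken by a fixed ordering of the partitions.

\section{Main result}

The two relaxations are defined in~\eqref{eq:LP} and~\eqref{eq:SDP} below. Each has an $n\times n$ matrix variable and $O(n^{K+1})$ linear constraints, and uses only the data and $K$.

\begin{thm}[Separation upper bound for integrality]\label{thm:upper}
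Let $\alpha,\nu>0$. Assume that $p\le n$ and $|G_k^*|\ge\nu n$ for all $k$. There are constants $C,c>0$, depending only on $\alpha$ and $\nu$, such that each of the following holds with probability at least $1-Ce^{-c\Delta^2/\sigma^2}-Ce^{-cn}$.
\begin{enumerate}[(i)]
\item If $\Delta^2\ge(1+\alpha)\overline\Delta^2$, then the SDP~\eqref{eq:SDP} is tight.
\item If $\Delta^2\ge C\sigma^2\sqrt p$, then the LP~\eqref{eq:LP} is tight.
\end{enumerate}
\end{thm}

Apart from their separation, the centers are arbitrary. The following consequence is immediate.

\begin{cor}
Let $\delta>0$. Under the assumptions of Theorem~\ref{thm:upper} there is $C=C(\alpha,\nu,\delta)$ such that, if $n\ge C$ and $\Delta^2\ge(1+\alpha)\overline\Delta^2+C\sigma^2$, then the SDP~\eqref{eq:SDP} returns the global minimizer of~\eqref{eq:kmeans} with probability at least $1-\delta$.
\end{cor}

In bounded dimension, a constant separation therefore suffices for all large $n$, and by Theorem~\ref{thm:upper}(ii) this is also true of the LP. For the converse, we say that a relaxation \emph{has a gap} if some feasible matrix is strictly better than every partition.

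\begin{thm}[Separation lower bound for integrality]\label{thm:lower}
Let the cluster sizes be equal and let $n\to\infty$. There is a universal constant $c_0>0$ with the following properties.
\begin{enumerate}[(i)]
\item Fix $K\ge2$ and let $\log^3n\le p\le n/\log^2n$. There are centers with $\Delta^2=(1+o(1))\overline\Delta^2$ for which the SDP~\eqref{eq:SDP} has a gap with probability at least $1-(1-c_0)^{\lfloor K/2\rfloor}-o(1)$.
\item If $K=2$, $p\le n$ and $\sigma^2+\Delta^2\le c_0\sigma^2\sqrt p$, then the LP~\eqref{eq:LP} has a gap with probability $1-O(1/n)$.
\end{enumerate}
\end{thm}

In the range of Theorem~\ref{thm:lower}(i), the value $\overline\Delta^2$ is thus the cutoff in the minimax sense. The worst failure probability over centers with $\Delta^2\ge(1+\alpha)\overline\Delta^2$ tends to zero, and over centers with $\Delta^2\ge(1-\alpha)\overline\Delta^2$ it does not. We do not prove that the latter tends to one; see Section~\ref{sec:disc}.

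\section{Convex relaxations: multiplier and certificate}\label{sec:relax}

For a partition $G$, let $P_G=\sum_kn_k^{-1}\one_{G_k}\one_{G_k}^T$ and $\cost(G)=\tr(A)-\ip A{P_G}$. This is the objective in~\eqref{eq:kmeans} when $A$ is the Gram matrix of the data. Let $\cP_K$ be the set of symmetric matrices $Z$ with nonnegative entries such that $Z\one=\one$, $\tr(Z)=K$, and
\begin{equation}\label{eq:ineq}
\sum_{j\in S}Z_{ij}\le Z_{ii}+\sum_{j,j'\in S,\ j<j'}Z_{jj'}\qquad\text{for } i\notin S,\ 1\le|S|\le K.
\end{equation}
The slack of~\eqref{eq:ineq} at $\one_F\one_F^T$ is $y(y-1)/2$, where $y=|S\cap F|-1\{i\in F\}$ is an integer. Hence $P_G\in\cP_K$. The relaxations are
\begin{align}
&\max\{\ip AZ: Z\in\cP_K\},\label{eq:LP}\\
&\max\{\ip AZ: Z\in\cP_K,\ Z\succeq0\}.\label{eq:SDP}
\end{align}
Problem~\eqref{eq:LP} is the LP of~\cite{DK,DKW} with their parameter $t$ equal to $K$. (They omit $|S|=1$, which is redundant: summing~\eqref{eq:ineq} for $S=\{j,j'\}$ over $j'$ gives $(n-2)Z_{ij}\le(n-1)Z_{ii}-Z_{jj}$, and so $Z_{ij}\le Z_{ii}\wedge Z_{jj}$.) For $K=2$, problem~\eqref{eq:SDP} is the Peng--Wei SDP with triangle inequalities.

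Adding to $A$ a multiple of $I_n$, or a matrix $f\one^T+\one f^T$, shifts the objective by a constant on $\cP_K$. We may therefore translate the data and recenter the diagonal. In the rest of this section $A$ is any symmetric matrix.

\subsection{The rank-one multiplier}
Fix a partition $G$ and write $P=P_G$. Define
\[
d_{il}=A_{ii}-2\bar A_{il}+\tilde A_{ll},\qquad D_{kl}=\tilde A_{kk}-2\tilde A_{kl}+\tilde A_{ll},\qquad \gamma_{il}=d_{il}-d_{ik}\quad(i\in G_k,\ l\ne k).
\]
For a Gram matrix, $d_{il}$ is the squared distance from point $i$ to centroid $l$, and $D_{kl}$ is the squared distance between two centroids. We call $\gamma_{il}$ a \emph{margin}. Its mean over $i\in G_k$ is $D_{kl}$. Assume $D_{kl}>0$ for $k\ne l$. Following~\cite{CY}, for $i\in G_k$ and $j\in G_l$ set
\[
B_{ij}=\frac{\gamma_{il}\gamma_{jk}}{D_{kl}}\ \text{ if }k\ne l,\qquad B_{ij}=0\ \text{ if }k=l .
\]
Let $Q=(I_n-P)(A+B/2)(I_n-P)$. Its entries are
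\begin{equation}\label{eq:Q}
Q_{ij}=A_{ij}-\bar A_{il}-\bar A_{jk}+\tilde A_{kl}+1\{k\ne l\}\frac{(\gamma_{il}-D_{kl})(\gamma_{jk}-D_{kl})}{2D_{kl}} .
\end{equation}
In particular $Q_{ii}=d_{ik}$. Substitution gives $A+B/2=Q+f\one^T+\one f^T$ with $f_i=\bar A_{ik}-\tilde A_{kk}/2$. Since $\ip BP=\ip QP=0$, we obtain
\begin{equation}\label{eq:gap}
\ip A{P-Z}=\tfrac12\ip BZ-\ip QZ\qquad\text{for all } Z\in\cP_K .
\end{equation}

\subsection{Optimality conditions}
The certificate of~\cite{CY} amounts to subtracting from $A$ a multiple of $I_n$ that is large enough to make $Q\preceq0$. This lowers every margin, so it is unavailable when some margins are close to zero. We shall instead dominate $\ip QZ$ by $\ip BZ$.

Let $M\subset[n]$ be a set of \emph{boundary} points, let $\Gamma>0$ and $\tau\in(0,1)$, and put $\theta=\tau^4/32$. For $i\in G_k$, let $g_i=\Gamma\wedge\min_{l\ne k}\gamma_{il}$. Consider the following conditions.
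\begin{enumerate}[(C1)]
\item All margins are positive.
\item For each $k$, $|G_k\setminus M|\ge\tau n$, and $\gamma_{il}\ge\Gamma\vee\tau D_{kl}$ for $i\in G_k\setminus M$, $l\ne k$.
\item Some symmetric matrix $W$ supported on $M^c\times M^c$ satisfies
\[\|W\|+2\max_{j\notin M}\sum_{i=1}^n|Q_{ij}-W_{ij}|\le\theta n\Gamma .\]
\item $\sum_{i,j\in J}|Q_{ij}|\le\theta n\sum_{i\in J}g_i$ for every $J\subset M$.
\end{enumerate}
Let $\Pi$ be the matrix whose $i$-th row, for $i\in G_k$, is the uniform distribution on $G_k\setminus M$. The next lemma, proved in Section~\ref{sec:key}, is where the inequalities~\eqref{eq:ineq} do their work.

\begin{lem}[Entrywise control by the multiplier]\label{lem:rows}
Assume (C1) and (C2). Let $Z\in\cP_K$ and $U=(I_n-\Pi)Z(I_n-\Pi)^T$. There are numbers $\omega_i\ge0$ with
\[
|U_{ij}|\le\omega_i\wedge\omega_j\ \text{ for all } i,j,\qquad \theta n\sum_ig_i\omega_i\le\tfrac14\ip BZ .
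\]
\end{lem}

\begin{lem}[Certificate]\label{lem:cert}
Under (C1)--(C4), $P$ is the unique solution of~\eqref{eq:SDP}. If (C3) holds with $W=0$, then $P$ is also the unique solution of~\eqref{eq:LP}.
\end{lem}

\begin{proof}
Let $Z$ be feasible. The columns of $\Pi$ are constant on clusters, so $Q\Pi=0$ and $\ip QZ=\ip QU$. If $Z\succeq0$, then $U\succeq0$ and $\ip WU\le\|W\|\sum_{j\notin M}\omega_j$. This bound is trivial if $W=0$. By (C3), the pairs $(i,j)\notin M\times M$ therefore contribute at most $\theta n\sum_{j\notin M}g_j\omega_j$ to $\ip QU$. For the other pairs, apply (C4) to the level sets $J_t=\{i\in M:\omega_i>t\}$:
\[
\sum_{i,j\in M}|Q_{ij}|(\omega_i\wedge\omega_j)=\int_0^\infty\sum_{i,j\in J_t}|Q_{ij}|\,dt\le\theta n\sum_{i\in M}g_i\omega_i .
\]
Lemma~\ref{lem:rows} and~\eqref{eq:gap} now give $\ip A{P-Z}\ge\ip BZ/4\ge0$. If $Z$ is optimal, it is block diagonal by (C1). Then $1=\sum_{j\in G_k}Z_{ij}\le n_kZ_{ii}$ for $i\in G_k$. The trace constraint forces equality throughout, so $Z=P$.
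\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We verify (C1)--(C4) for $G=\hat G$, to which all row means, block means and margins now refer. Scale so that $\sigma=1$. Constants may depend on $\alpha$ and $\nu$; note that $K\le1/\nu$. We may assume that $\Delta$ and $n$ exceed any such constant, as the theorem is otherwise vacuous. For part (ii) we take $\alpha=1$ and $C\ge8$, so that the hypothesis of (i) holds as well. The four lemmas of this section are proved in Section~\ref{sec:key}.

Let $V$ be the span of the differences $\mu_k-\mu_l$, let $q=\dim V<K$, and translate the data so that all centers lie in $V$. Split $\varepsilon_i=u_i+z_i$ into independent components $u_i\in V$ and $z_i\in V^\perp$, and put $Y_i=X_i-z_i$. We work with
\begin{equation}\label{eq:A}
A_{ij}=\ip{Y_i}{Y_j}+H_{ij},\qquad H_{ij}=\ip{z_i}{z_j}-(p-q)1\{i=j\}.
\end{equation}
Let $\bar Y_k$ be the mean of the $Y_i$ over $\hat G_k$, and $r_i=Y_i-\bar Y_k$ for $i\in\hat G_k$. Then
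\begin{equation}\label{eq:d}
\begin{aligned}
d_{il}&=\|Y_i-\bar Y_l\|^2+H_{ii}-2\bar H_{il}+\tilde H_{ll},\\
D_{kl}&=\|\bar Y_k-\bar Y_l\|^2+\tilde H_{kk}-2\tilde H_{kl}+\tilde H_{ll}.
\end{aligned}
\end{equation}
Given $M\subset[n]$, define
\[
h_i=1+\frac1n\max_k\Big|\sum_{j\in G_k^*}H_{ij}\Big|+\frac1n\sum_{j\in M}|H_{ij}| .
\]

\begin{lem}[Localization of the optimum]\label{lem:local}
There are constants $C,C_*$, depending only on $\nu$, such that the following holds after relabeling $\hat G$, whenever $p\le n$, $\|\cE\|\le4\sqrt n$ and $\Delta\wedge n\ge C$.
\begin{enumerate}[(a)]
\item At most $Cn/\Delta^2$ points are misclassified. Moreover $|\hat G_k\cap G_k^*|\ge\nu n/2$, $\|\bar Y_k-\mu_k\|\le C$, $\sum_i\|r_i\|^2\le Cn$, $\|H\|\le16n$ and $|\tilde H_{kl}|\le C$.
\item For $i\in\hat G_k$ and $l\ne k$,
\[
\gamma_{il}\ge-C|d_{ik}|/n,\qquad \|r_i\|^2\le\|Y_i-\bar Y_l\|^2+C\big(1+\max_{k'}|\bar H_{ik'}|\big).
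\]
\item Suppose that $\|Y_i-\bar Y_l\|^2-\|Y_i-\bar Y_k\|^2\ge C_*h_i$ for all $k\ne l$ and $i\in G_k^*\setminus M$. Then no point outside $M$ is misclassified, and $|\bar H_{il}|\le Ch_i$ for all $i$ and $l$.
\end{enumerate}
\end{lem}

This lemma cannot resolve margins of order $1/n$, and the next one is designed for them. For $i\in\hat G_k$, put
\[
\psi_i=\min_{l\ne k}|\gamma_{il}|,\qquad \bar g_i=1\wedge\psi_i .
\]
Let $\cB(J,w)$ be the event that $|\hat G_k\setminus J|\ge\nu n/2$ and $\|\bar Y_k-\bar Y_l\|\ge w$ for all $k\ne l$.

\begin{lem}[Anti-concentration of optimal margins]\label{lem:anti}
Let $H$ be any fixed symmetric matrix and $A_{ij}=\ip{Y_i}{Y_j}+H_{ij}$. Let $T\subset J\subset[n]$. Suppose that the $Y_i$ with $i\in J\setminus T$ are fixed, and that the others are independent $N(y_i,I_V)$ with arbitrary means $y_i$. Then for $t,w>0$, the minimizer $\hat G$ of the cost satisfies
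\[
\Prob\Big(\cB(J,w),\ \sum_{i\in T}\psi_i\le t\Big)\le\Big(\frac2\nu\Big)^K\frac{(K^2t/w)^{|T|}}{|T|!}.
\]
\end{lem}

To pass to the truncated margins, let $m=|J|\ge1$ and suppose that $\sum_{i\in J}\bar g_i\le t$. Then $T=\{i\in J:\psi_i<1\}$ satisfies $\sum_{i\in T}\psi_i\le t$ and $|J\setminus T|\le t$. There are at most $2^m$ sets $T$ with the latter property, and each of them obeys
\begin{equation}\label{eq:trunc}
\frac{t^{|T|}}{|T|!}\le\frac{t^m}{|T|!\,|J\setminus T|!}\le\Big(\frac{2et}m\Big)^m .
\end{equation}

We now choose the boundary set. Fix $\beta\in(0,1/2)$ with $(1-\beta)^3(1+\alpha)>1$. Let $b\in(0,1)$ be a small constant, on which the constants denoted by $C$ do not depend. Set
\[
M=\big\{i:\ \|u_i\|>(1-\beta)\Delta/2\ \text{ or }\ \|z_i\|>2\sqrt p+b\Delta\big\},\qquad \rho_i=1\vee\frac{\|z_i\|}{\sqrt p}.
\]
Put $\chi_i=e^{-(1-\beta)^3\Delta^2/8}+1\{\|z_i\|>2\sqrt p+b\Delta\}$. The separation assumption says that $\sqrt p\le e^{\Delta^2/(8+8\alpha)}$. By Lemma~\ref{lem:gauss}, the indicator in $\chi_i$ has mean at most $e^{-(p+b^2\Delta^2)/2}$. Hence, for some $c_1=c_1(\alpha,b)\in(0,1)$,
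\begin{equation}\label{eq:chi}
1\{i\in M\}\le\chi_i\,e^{(1-\beta)\|u_i\|^2/2},\qquad(\E\chi_i^2)^{1/2}\le2p^{-1/2}e^{-c_1\Delta^2}.
\end{equation}
The factor $p^{-1/2}$ in~\eqref{eq:chi} is the source of the constant $4$ in~\eqref{eq:cutoff}.

\begin{lem}[Regularity of the sample]\label{lem:reg}
With probability at least $1-Ce^{-c_1\Delta^2}-e^{-n/2}$, we have $\|\cE\|\le3\sqrt n$, $|M|\le\nu n/(2\sqrt p)$, and $h_i\le C\Delta\rho_i$ for all $i$.
\end{lem}

\begin{lem}[Margins in the boundary set]\label{lem:boundary}
For every $\Lambda\ge1$, with probability at least $1-C\Lambda\Delta e^{-c_1\Delta^2}$, every nonempty $J\subset M$ for which $\cB(J,1)$ holds satisfies
\begin{equation}\label{eq:boundary}
\sum_{i\in J}\bar g_i>\frac{\Lambda\Delta}n\Big(\sum_{i,j\in J}|H_{ij}|+|J|\sum_{i\in J}(\|u_i\|^2+\rho_i^2)\Big).
\end{equation}
\end{lem}

We work on the events of these two lemmas, with a constant $\Lambda$ to be fixed below.

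\medskip\noindent{\bf Verify (C2).}
Let $i\in G_k^*\setminus M$. Then $\rho_i\le2b\Delta$, and so $h_i\le Cb\Delta^2$. By Lemma~\ref{lem:local}(a),
\[
\|Y_i-\bar Y_l\|^2-\|Y_i-\bar Y_k\|^2\ge\Delta_{kl}\big(\Delta_{kl}-2\|u_i\|-2C\big)\ge\beta\Delta_{kl}^2/2 .
\]
For small $b$, Lemma~\ref{lem:local}(c) applies. Thus $\hat G_k\setminus M=G_k^*\setminus M$, and $|\bar H_{jl}|\le C\Delta\rho_j$ for all $j,l$. From~\eqref{eq:d} we get $\gamma_{il}\ge\beta\Delta_{kl}^2/4$ and $\Delta_{kl}^2/2\le D_{kl}\le2\Delta_{kl}^2$. So (C2) holds with
\[
\Gamma=\beta\Delta^2/4\ge1,\qquad\tau=(\beta/8)\wedge(\nu/2),
\]
and $\cB(J,1)$ holds for every $J\subset M$.

\medskip\noindent{\bf Verify (C3).}
For any $i\in\hat G_k$, formula~\eqref{eq:d} gives
\[
|\gamma_{il}-D_{kl}|\le2\|r_i\|\,\|\bar Y_k-\bar Y_l\|+C\Delta\rho_i\le C\Delta_{kl}(\|r_i\|+\rho_i).
\]
The first four terms of~\eqref{eq:Q} add up to $\ip{r_i}{r_j}+H_{ij}-\bar H_{il}-\bar H_{jk}+\tilde H_{kl}$. Therefore
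\begin{equation}\label{eq:QH}
|Q_{ij}-H_{ij}|\le C(\|r_i\|+\rho_i)(\|r_j\|+\rho_j)+C\Delta(\rho_i+\rho_j).
\end{equation}
We have $\sum_i\|r_i\|^2\le Cn$ and $\sum_i\rho_i^2\le n+\|\cE\|^2\le10n$. For $j\notin M$, also $\|r_j\|\le\Delta$ and $\rho_j\le2b\Delta$. Hence $\sum_i|Q_{ij}-H_{ij}|\le Cbn\Delta^2$ for such $j$.

For part (i), let $W$ be the restriction of $H$ to $M^c\times M^c$. Then $\|W\|\le16n$, and $\sum_i|H_{ij}-W_{ij}|\le nh_j\le Cbn\Delta^2$ for $j\notin M$. For part (ii), let $W=0$. If $\Delta^2\ge\sqrt p/b$, then for $j\notin M$,
\[
\sum_i|H_{ij}|\le\sqrt n\,\|\cE\|\,\|z_j\|+p\le Cn(\sqrt p+\Delta)\le Cbn\Delta^2 .
\]
In both cases (C3) holds once $b$ is small enough. This fixes $b$.

\medskip\noindent{\bf Verify (C1) and (C4).}
Comparing with the centroid of the true label in Lemma~\ref{lem:local}(b) gives $\|r_i\|\le C\sqrt\Delta(\|u_i\|+\rho_i)$ for every $i$. Then~\eqref{eq:QH} yields $|Q_{ij}|\le|H_{ij}|+C\Delta(\|u_i\|+\rho_i)(\|u_j\|+\rho_j)$. By~\eqref{eq:boundary} and the Cauchy--Schwarz inequality,
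\begin{equation}\label{eq:last}
\sum_{i\in J}\bar g_i>\frac\Lambda{Cn}\sum_{i,j\in J}|Q_{ij}|\qquad\text{for all nonempty } J\subset M .
\end{equation}
For $J=\{i\}$ this reads $|\gamma_{il}|>\Lambda|d_{ik}|/(Cn)$. If $\Lambda$ is large, Lemma~\ref{lem:local}(b) forces $\gamma_{il}>0$. This proves (C1). Consequently $g_i\ge\bar g_i$, and~\eqref{eq:last} gives (C4) when $\Lambda\ge C/\theta$. The theorem follows from Lemma~\ref{lem:cert}. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Again $\sigma=1$. We reduce part (i) to the following statement about two clusters.

\begin{lem}[A gap at the cutoff for two clusters]\label{lem:two}
Fix $K\ge2$. Consider two clusters of size $n/2$, with $\log^3n\le p\le n/\log n$. There is $\Delta$ with $\Delta^2=(4+o(1))\log p$ for which the following holds with probability at least $c_0$ when $n$ is large. Some $Z\succeq0$ in $\cP_2$ satisfies~\eqref{eq:ineq} for all $|S|\le K$ and is strictly better than every bipartition.
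\end{lem}

Arrange the $K$ centers in $\lfloor K/2\rfloor$ pairs, with one singleton if $K$ is odd. Give each pair the separation from Lemma~\ref{lem:two} for sample size $2n/K$, and place different groups at distance at least $n^3$. When $\|\cE\|\le3\sqrt n$, the minimum in~\eqref{eq:kmeans} is at most $9n^2$, so no cluster of $\hat G$ meets two groups. By Lemma~\ref{lem:local}(a), the sample of each pair is split into exactly two clusters. If the event of Lemma~\ref{lem:two} occurs for some pair, replace the corresponding diagonal block of $P_{\hat G}$ by $Z$. The result is feasible, because only the elements of $S$ in the block of $i$ contribute to the left side of~\eqref{eq:ineq}. It is strictly better than $P_{\hat G}$. The pairs are independent, and part (i) follows.

\subsection{Lower bound for two clusters}
We prove Lemma~\ref{lem:two} by finding five points near the optimal boundary whose noise vectors have pairwise negative inner products. We choose a large $L$, then a large $\Lambda$, then a small $\kappa\le1/2$. The constants $C$ are universal and do not depend on these choices. Define $R,\Delta>0$ by
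\[
\frac{e^{-R^2/2}}R=\frac\kappa{\sqrt p},\qquad\frac\Delta2-\frac L\Delta=R .
\]
Then $\Delta^2=(4+o(1))\log p$. We use~\eqref{eq:A} with $V=\R$ and $\mu_1=-\mu_2=\Delta/2$, and now let
\[
M=\{i\in G_1^*:Y_i\le L/\Delta\}\cup\{i\in G_2^*:Y_i\ge-L/\Delta\}.
\]
This set is independent of the $z_i$, and $\Prob(i\in M)\le\kappa/\sqrt p$. Let $\Omega$ be the event that $\|\cE\|\le3\sqrt n$, $|M|\le n/\sqrt p$, and for all $i,j,k$,
\begin{gather*}
|u_i|\le C\sqrt{\log n},\qquad\Big|\sum_{j\in G_k^*}u_j\Big|\le C\sqrt{n\log n},\\
\|z_i\|\le2\sqrt p,\qquad|H_{ij}|\le C\sqrt{p\log n},\qquad h_i\le C.
\end{gather*}
Gaussian and binomial tail bounds give $\Prob(\Omega^c)=O(n^{-6})$. For the bound on $h_i$, condition on $M$ and $z_i$. The $H_{ij}$ with $j\ne i$ are then independent $N(0,\|z_i\|^2)$, so the two sums in $h_i$ are $O(\sqrt{np\log n})$ and $O(\sqrt p(|M|+\log n))$. Both are $O(n)$.

\medskip\noindent{\bf Removing five points.}
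Fix $I\subset[n]$ with $|I|=5$. Let $G^I$ be the optimal bipartition of $[n]\setminus I$, labeled so that $\bar Y_1\ge\bar Y_2$. Means and margins now refer to $G^I$. On $\Omega$, Lemma~\ref{lem:local} applies to this subsample with $\nu=1/3$. At most $Cn/\Delta^2$ points are misclassified, and by Cauchy--Schwarz the sum of $\Delta+|u_i|$ over them is at most $Cn/\Delta$. Hence $|\bar Y_k-\mu_k|\le C/\Delta$. For $i\in G_1^*\setminus M$ this gives
\[
(Y_i-\bar Y_2)^2-(Y_i-\bar Y_1)^2=(\bar Y_1-\bar Y_2)(2Y_i-\bar Y_1-\bar Y_2)\ge L-C,
\]
and symmetrically for $G_2^*$. For large $L$, Lemma~\ref{lem:local}(c) shows that $G^I$ agrees with $G^*$ outside $M$. The same argument applies to $\hat G$. On $\Omega$ we thus have
\begin{equation}\label{eq:cavity}
|\bar Y_k-\mu_k|\le C/\Delta,\qquad|\tilde H_{kl}|\le C,\qquad|\bar H_{ik}|\le C\ \text{ for all } i\in[n].
\end{equation}

Let $\cS_I$ be the event that the first two bounds in~\eqref{eq:cavity} hold, that $\|z_j\|\le2\sqrt p$ for $j\notin I$, and that
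\begin{equation}\label{eq:stable}
\sum_{j\in J}\bar g_j>t_J:=\frac\Lambda n\sum_{i,j\in J}(|H_{ij}|+\sqrt p)\qquad\text{for all nonempty } J\subset M\setminus I .
\end{equation}
It depends only on the points outside $I$. We claim that $\Prob(\cS_I)\ge1/2$.

Fix $T\subset J\subset[n]\setminus I$ with $|J|=m$, and condition on all $z_j$. The points of $J\setminus T$ lie in $M$ with probability at most $(\kappa/\sqrt p)^{m-|T|}$; condition on them as well. For $j\in T$ use $1\{j\in M\}\le e^{-R^2/2}\,e^{\pm Ru_j-R^2/2}$, with the sign determined by the true label. The second factor is a likelihood ratio that only shifts the mean of $Y_j$. So Lemma~\ref{lem:anti} applies, and we may take $w=\Delta/2$ because $\Omega\cap\{J\subset M\}\subset\cB(J,\Delta/2)$. Since $e^{-R^2/2}/\Delta\le\kappa/\sqrt p$, summing over $T$ with~\eqref{eq:trunc} gives
\[
\Prob\Big(\Omega,\ J\subset M,\ \sum_{j\in J}\bar g_j\le t_J\Big)\le\E\Big(\frac{C\kappa t_J}{m\sqrt p}\Big)^m\le\Big(\frac{C\Lambda\kappa m}n\Big)^m ,
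\]
where the last step is Lemma~\ref{lem:moment}. The sum over $J$ is at most $\sum_{m\ge1}(Ce\Lambda\kappa)^m$, which is below $1/4$ for small $\kappa$. This proves the claim.

Applying~\eqref{eq:stable} to the $r$ smallest values of $\bar g_j$ on $M\setminus I$ shows that the $r$-th smallest satisfies
\begin{equation}\label{eq:order}
\bar g_{(r)}>\Lambda r\sqrt p/n .
\end{equation}

\medskip\noindent{\bf Putting the five points back.}
Let $\cN_I$ be the event that $\cS_I$ holds and that, for all $i\in I$:
\begin{enumerate}[(P1)]
\item $|H_{ii}|\le\sqrt p$, and $|H_{ij}+\sqrt p|\le10^{-3}\sqrt p$ for $j\in I\setminus\{i\}$;
\item $|H_{ij}|\le n\bar g_j/\sqrt\Lambda$ for $j\in M\setminus I$;
\item $|\bar H_{i1}|\vee|\bar H_{i2}|\le C$, with the constant of~\eqref{eq:cavity};
\item $|d_{i1}-d_{i2}|\le10^{-3}\sqrt p/n$.
\end{enumerate}
Condition on the points outside $I$, within $\cS_I$. By the multivariate central limit theorem as $p\to\infty$, (P1) has probability at least a universal $c_2>0$. By~\eqref{eq:order}, (P2) fails with probability at most $10\sum_{r\ge1}e^{-\Lambda r^2/8}\le c_2/2$. Since (P3) holds on $\Omega$, the event $\cS_I$ and (P1)--(P3) occur together with probability at least $c_2/5$.

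These events do not involve $(Y_i)_{i\in I}$. Given them, formula~\eqref{eq:d} shows that (P4) asks $Y_i$ to lie in an interval of length at least $\sqrt p/(Cn\Delta)$, contained in $[-C/\Delta,C/\Delta]\subset[-L/\Delta,L/\Delta]$. In particular $I\subset M$ on $\cN_I$. On this interval the density of $Y_i$ is at least
\[
\frac{e^{-(\Delta/2+L/\Delta)^2/2}}{\sqrt{2\pi}}=\frac{e^{-L}R\kappa}{\sqrt{2\pi p}} .
\]
Hence, for a universal constant $c_3>0$,
\begin{equation}\label{eq:NI}
\Prob(\cN_I)\ge c_3n^{-5}.
\end{equation}

\medskip\noindent{\bf The integer optimum.}
Work on $\cN_I\cap\Omega$. For $T\subset M\setminus I$ and $s\in\{\pm1\}^I$, form a bipartition of $[n]$ from $G^I$ by moving the points of $T$ to the other side, and by placing $i\in I$ in cluster $1$ or $2$ according as $s_i=1$ or $-1$. Call its cost $\Phi(T,s)$. The partition $\hat G$ has this form, since both $\hat G$ and $G^I$ agree with $G^*$ outside $M$.

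We expand $\Phi$ around $G^I$ by Lemma~\ref{lem:move}. By~\eqref{eq:cavity}, the matrices there satisfy
\[
A^{(k)}_{ij}=H_{ij}+O(\log n)=H_{ij}+o(\sqrt p),
\]
and all cluster sizes are $(1+o(1))n/2$. The margins on $M\setminus I$ are positive, by Lemma~\ref{lem:local}(b) and~\eqref{eq:stable} for singletons. For nonempty $T$ and large $\Lambda$, we obtain from~\eqref{eq:stable}, \eqref{eq:order}, (P1) and (P2) that
\begin{equation}\label{eq:flip}
\begin{aligned}
\Phi(T,s)-\Phi(\emptyset,s)&\ge\sum_{j\in T}\bar g_j-\frac Cn\sum_{j\in T}\sum_{i\in T\cup I}(|H_{ij}|+\sqrt p)\\
&\ge\Big(1-\frac C{\sqrt\Lambda}\Big)\sum_{j\in T}\bar g_j>\frac{25\sqrt p}n .
\end{aligned}
\end{equation}
So $\cost(\hat G)=\min_s\Phi(\emptyset,s)$. For $T=\emptyset$, the terms of the expansion that depend on $s$ are
\[
\frac12\sum_{i\in I}s_i(d_{i1}-d_{i2})-\frac1n\sum_{i\ne j}H_{ij}s_is_j+o(\sqrt p/n).
\]
By (P1) and (P4), there is $\Phi_0$ not depending on $s$ with
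\begin{equation}\label{eq:penta}
\Phi(\emptyset,s)=\Phi_0+\frac{\sqrt p}n\Big(\sum_{i\ne j}s_is_j+e(s)\Big),\qquad|e(s)|\le0.03 .
\end{equation}
Here $\sum_{i\ne j}s_is_j=(\sum_is_i)^2-5\in[-4,20]$, because five is odd.

By~\eqref{eq:flip} and~\eqref{eq:penta}, $I$ is exactly the set of points of $M$ whose individual move raises the cost of $\hat G$ by at most $25\sqrt p/n$. The events $\cN_I\cap\Omega$ are therefore disjoint for different $I$. By~\eqref{eq:NI}, their union has probability at least $\binom n5(c_3n^{-5}-O(n^{-6}))\ge c_0$.

\medskip\noindent{\bf A better fractional solution.}
Consider the signed weights $\pi(s)=2^{-5}(1-\frac29\sum_{i<j}s_is_j)$. They have total mass $1$ and $\sum_s|\pi(s)|\le4$. Their first moments vanish and their mixed second moments equal $-2/9$. So the moment matrix of $(1,s)$ has smallest eigenvalue $1/9$, and every marginal on three coordinates is at least $1/24$.

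Let $G(s)$ be the bipartition indexed by $(\emptyset,s)$, and put $\pi_k(s)=n\pi(s)/(2|G_k(s)|)=\pi(s)+o(1)$. Define
\[
Z=\sum_s\pi(s)P_{G(s)}=\frac2n\sum_{k=1}^2\sum_s\pi_k(s)\one_{G_k(s)}\one_{G_k(s)}^T .
\]
Then $Z\one=\one$ and $\tr(Z)=2$. Each entry of $\one_{G_k(s)}$ is an affine function of at most one $s_i$. Also $\pi_k$ has a positive definite moment matrix and positive marginals on three coordinates. Hence $Z\succeq0$, and its entries are nonnegative.

The slack of~\eqref{eq:ineq} at $Z$ is $n^{-1}\sum_{k,s}\pi_k(s)y_k(y_k-1)$, where $y_k=|S\cap G_k(s)|-1\{i\in G_k(s)\}$ and $y_1+y_2=\ell:=|S|-1$. It is nonnegative if $y_1$ depends on at most three coordinates. Otherwise $\ell\ge2$, and $y_1$ has at least four coefficients equal to $\pm1/2$. In that case
\[
y_1(y_1-1)+y_2(y_2-1)=2(y_1-\ell/2)^2+\ell(\ell-2)/2
\]
has $\pi$-average at least $2/9$, so the slack is positive for large $n$.

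Finally, \eqref{eq:penta} gives
\[
\tr(A)-\ip AZ\le\Phi_0+\frac{\sqrt p}n\Big(-\frac{40}9+0.12\Big)<\Phi_0-4.03\frac{\sqrt p}n\le\cost(\hat G).
\]
This proves Lemma~\ref{lem:two}. \qed

\subsection{Lower bound for the linear program}
We prove part (ii), using~\eqref{eq:A} with $\mu_1=-\mu_2$. The hypothesis forces $p\ge c_0^{-2}$. The sum $\sum_{i\ne j}|H_{ij}|$ has mean of order $n^2\sqrt p$ and variance $O(n^3p)$. So with probability $1-O(1/n)$ it is at least $cn^2\sqrt p$, and $\|A\|+\sum_iY_i^2\le Cn(1+\Delta^2)$.

Let $\Xi_{ij}$ be the sign of $H_{ij}$ for $i\ne j$, and $\Xi_{ii}=0$. Put $N=I_n-\one\one^T/n$ and $\zeta=\tr(N\Xi N)/(n-1)\in[-1,1]$. Define
\[
Z=\frac{\one\one^T}n+\frac N{n-1}+\frac{N\Xi N-\zeta N}{20n}.
\]
The sum of the first two terms has diagonal entries $2/n$ and a common off-diagonal entry in $[1/(2n),1/n]$. The third term has zero trace, zero row sums, and entries bounded by $1/(4n)$. Thus $Z\in\cP_2$. The matrix $N\Xi N-\Xi$ has rank at most $2$ and norm at most $2n$, so
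\[
\ip AZ\ge\frac{\ip A\Xi}{20n}-C\|A\|\ge\frac{cn\sqrt p}{20}-Cn(1+\Delta^2).
\]
For small $c_0$ this exceeds $2\|A\|$, which bounds $\ip A{P_G}$ for every bipartition. \qed

\section{Discussions}\label{sec:disc}

Our results separate the threshold for computing the $K$-means optimum by convex relaxation from the threshold for recovering the labels. Three questions remain.

\medskip\noindent{\bf Failure probability below the cutoff.}
For fixed $K$, Theorem~\ref{thm:lower}(i) bounds the failure probability away from zero at one separation near $\overline\Delta$. Further below, many boundary points interact and the stability property~\eqref{eq:stable} is no longer available. We conjecture that:
\begin{quote}
\emph{for two equal clusters with $p\le n$, $\Delta/\sigma\to\infty$ and $\Delta^2\le(1-\alpha)\overline\Delta^2$, the SDP~\eqref{eq:SDP} has a gap with probability tending to one.}
\end{quote}
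Our lower bounds concern these two relaxations only, and not other algorithms.

\medskip\noindent{\bf Dimension larger than the sample size.}
We treat $H$ as a perturbation of a low-dimensional problem, which is not appropriate when $p\gg n$. A natural guess for that regime is~\eqref{eq:CY} with $\log n$ replaced by $\frac12\log n$. We have not proved this.

\medskip\noindent{\bf Many clusters.}
The proof of Lemma~\ref{lem:rows} uses~\eqref{eq:ineq} with one element of $S$ in each cluster, so the relaxations have polynomial size only for bounded $K$. It would be useful to know what triangle inequalities alone achieve for $K\ge3$.

\section{Proof of key lemmas}\label{sec:key}

\subsection{Proof of Lemma~\ref{lem:rows}}
Let $a_1,\dots,a_K$ be independent, with $a_l$ uniform on $G_l^\circ=G_l\setminus M$. For $i\in G_k$ define
\[
y_{il}=\E Z_{ia_l},\qquad\delta_i=Z_{ii}-y_{ik}\ge0,\qquad\bar\delta_k=\E\delta_{a_k},\qquad\eta=\sum_{l<l'}\E Z_{a_la_{l'}} .
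\]
Average~\eqref{eq:ineq} over $S=\{a_1,\dots,a_K\}$, noting that it holds trivially when $i\in S$. This gives $e_i:=Z_{ii}+\eta-\sum_ly_{il}\ge0$. The trace and row sum constraints give $\sum_ie_i=n\eta$. Also $\delta_i\le e_i+\sum_{l\ne k}y_{il}$.

By (C1) and (C2), we have $B\ge0$ entrywise, and $B_{ij}\ge\tau g_i$ whenever $j\notin M$ lies in a different cluster from $i$. Since $g_i=\Gamma$ off $M$,
\[
\sum_k\sum_{i\in G_k}g_i\sum_{l\ne k}y_{il}\le\frac{\ip BZ}{\tau^2n},\qquad\sum_ig_ie_i\le\Gamma n\eta\le\frac{\ip BZ}{\tau^3n}.
\]
Consequently
\begin{equation}\label{eq:delta}
\sum_ig_i\delta_i\le\frac{2\ip BZ}{\tau^3n}.
\end{equation}

Next, $Z_{ij}-Z_{aj}\le Z_{ii}-Z_{ia}$ for all $i,j,a$. For distinct indices this is~\eqref{eq:ineq} with $|S|=2$. Otherwise it is trivial or follows from $|S|=1$. Fix $i\in G_k$ and put $v_j=Z_{ij}-y_{jk}$. Averaging over $a=a_k$ gives $v_j\le\delta_i$ for all $j$. As $\sum_jv_j=0$,
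\[
\E y_{a_kk}-y_{ik}=-\frac1{|G_k^\circ|}\sum_{j\in G_k^\circ}v_j=\frac1{|G_k^\circ|}\sum_{j\notin G_k^\circ}v_j\le\frac{\delta_i}\tau .
\]
Exchanging the roles of $i$ and $a$ gives $-v_j\le\E Z_{a_ka_k}-y_{ik}\le\bar\delta_k+\delta_i/\tau$. Thus $|v_j|\le\omega_i/2$, where $\omega_i:=2(\bar\delta_k+\delta_i/\tau)$.

For $j\in G_l$ we have $U_{ij}=v_j-\E v_{a_l}$, so $|U_{ij}|\le\omega_i$. By symmetry $|U_{ij}|\le\omega_j$ as well. Finally, $\sum_{i\in G_k}g_i\bar\delta_k\le\Gamma n\bar\delta_k\le\tau^{-1}\sum_{i\in G_k^\circ}g_i\delta_i$. Hence $\sum_ig_i\omega_i\le4\tau^{-1}\sum_ig_i\delta_i$, and~\eqref{eq:delta} finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:local}}
(a) Write the data matrix as $X=\Theta+\cE$. By optimality, $\|X-XP_{\hat G}\|_F\le\|\cE\|_F$. The matrix $F=XP_{\hat G}-\Theta$ has rank at most $2K$, so
\[
\|F\|_F^2\le2\ip\cE F\le2\sqrt{2K}\,\|\cE\|\,\|F\|_F .
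\]
Projecting on $V$ gives $\sum_{k,l}|G_k^*\cap\hat G_l|\,\|\bar Y_l-\mu_k\|^2\le128Kn$. Hence every center has a centroid within distance $C$. For large $\Delta$ this matching is a bijection, and we use it to label $\hat G$. Each misclassified point contributes at least $\Delta^2/4$ to the last sum, which gives the two counting claims. The bound on $\sum_i\|r_i\|^2$ follows from the same sum and $\sum_i\|u_i\|^2\le q\|\cE\|^2$. The eigenvalues of $H$ lie in $[-p,16n]$, and $|\tilde H_{kl}|\le\|H\|/\sqrt{n_kn_l}$.

(b) Moving $i$ to cluster $l$ cannot lower the cost. By Lemma~\ref{lem:move},
\[
\frac{n_l}{n_l+1}d_{il}\ge\frac{n_k}{n_k-1}d_{ik}.
\]
This gives the first claim. For the second, insert~\eqref{eq:d} and note that $H_{ii}=O(n)$ appears with a net coefficient $O(1/n)$.

(c) Let $T$ be the set of misclassified points outside $M$, and let $v_l$ be the vector equal to $\one_{\hat G_l}-\one_{G_l^*}$ on $T$ and to zero elsewhere. Then $|\bar H_{il}|\le Ch_i+C|(Hv_l)_i|/n$. For $i\in T$, part (b) and the hypothesis give
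\[
C_*h_i\le Ch_i+\frac Cn\sum_l|(Hv_l)_i| .
\]
Use $h_i\ge1$ and take Euclidean norms over $T$. This yields $(C_*-C)\sqrt{|T|}\le16CK\sqrt{|T|}$. For large $C_*$, the set $T$ is empty, and both claims follow. \qed

\subsection{Proof of Lemma~\ref{lem:anti}}
On $\cB(J,w)$, at least $(\nu n/2)^K$ tuples $(j_1,\dots,j_K)$ of indices outside $J$ have their entries in distinct clusters of $\hat G$. At the cost of a factor $(2/\nu)^K$, we may therefore fix a tuple and add the requirement that it has this property. Label the clusters so that $j_k\in\hat G_k$. At the cost of a further factor $K^{2|T|}$, fix for each $i\in T$ its label $k(i)$ and a label $l(i)\ne k(i)$ attaining $\psi_i$.

Let $T_k=\{i\in T:k(i)=k\}$. Let $\cF$ be generated by the $K$ sums $Y_{j_k}+\sum_{i\in T_k}Y_i$ and by all $Y_j$ that do not appear in them. Call a partition \emph{admissible} if $T_k\cup\{j_k\}\subset G_k$ for all $k$. For such a partition,
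\[
\ip A{P_G}=\sum_k\frac1{n_k}\Big\|\sum_{i\in G_k}Y_i\Big\|^2+\ip H{P_G}
\]
is $\cF$-measurable. So are the best admissible partition $G'$, with ties broken as for $\hat G$, and its centroids $\bar Y_k'$. If $\hat G$ is admissible, then $\hat G=G'$. It thus suffices to bound the conditional probability that the margins $\gamma'_{i,l(i)}$ of $G'$ satisfy $\sum_{i\in T}|\gamma'_{i,l(i)}|\le t$, on the $\cF$-measurable event that its centroids are at least $w$ apart.

By~\eqref{eq:d},
\[
\xi_i:=\frac{\gamma'_{i,l(i)}}{2\|\bar Y'_{k(i)}-\bar Y'_{l(i)}\|}=\ip{Y_i}{e_i}+a_i,
\]
where the unit vector $e_i$ and the number $a_i$ are $\cF$-measurable. Given $\cF$, the vector $(\xi_i)_{i\in T}$ is Gaussian with independent blocks indexed by the $T_k$. The covariance of block $k$ is $I-S_k$, where $S_k=(\ip{e_i}{e_j})_{i,j\in T_k}/(|T_k|+1)\succeq0$. Therefore
\[
\det(I-S_k)\ge1-\tr(S_k)=\frac1{|T_k|+1}\ge2^{-|T_k|},
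\]
and the conditional density of $(\xi_i)_{i\in T}$ is at most $1$. The set $\{\sum_i|\xi_i|\le t/(2w)\}$ has volume $(t/w)^{|T|}/|T|!$, which gives the result. \qed

\subsection{Proof of Lemma~\ref{lem:reg}}
The bound on $\|\cE\|$ follows from Lemma~\ref{lem:gauss}. By~\eqref{eq:chi}, $\Prob(i\in M)\le2\beta^{-q/2}p^{-1/2}e^{-c_1\Delta^2}$, so Markov's inequality bounds $|M|$. On these events $|H_{ii}|\le9n$, and it remains to treat the off-diagonal terms of $h_i$. Given $z_i$, they are independent $N(0,\|z_i\|^2)$.

Their sum over $G_k^*\setminus\{i\}$ exceeds $3n\Delta\rho_i$ in absolute value with probability at most $2e^{-9n\Delta^2/(2p)}$. Since $n\le pe^{n/p}\le e^{2n\Delta^2/p}$, the union over $i$ and $k$ has probability at most $Ce^{-\Delta^2}$.

Let $N=\lfloor n/\sqrt p\rfloor\ge\sqrt n/2$. The number of vectors in $\{0,\pm1\}^n$ with at most $N$ nonzero entries is at most $(2en/N)^N\le(4e\sqrt p)^N\le e^{N\Delta^2}$. For each such $x$, the sum $\sum_{j\ne i}x_jH_{ij}$ exceeds $3N\Delta\|z_i\|$ with probability at most $e^{-9N\Delta^2/2}$. As $|M|\le N$, we get $\sum_{j\in M\setminus\{i\}}|H_{ij}|\le3n\Delta\rho_i$ for all $i$, outside an event of probability $ne^{-3N\Delta^2}\le Ce^{-\Delta^2}$. \qed

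\subsection{Proof of Lemma~\ref{lem:boundary}}
Fix $J$ with $|J|=m\ge1$, and put
\begin{equation}\label{eq:FJ}
F_J=\frac1{m^2}\sum_{i,j\in J}|H_{ij}|+\frac1m\sum_{i\in J}\rho_i^2\ge1 .
\end{equation}
For an integer $a\ge1$, let $\mathcal A_{J,a}$ be the event that $J\subset M$, $\cB(J,1)$ holds, \eqref{eq:boundary} fails, and $m^{-1}\sum_{i\in J}\|u_i\|^2\in[a-1,a)$. On this event, $\sum_{i\in J}\bar g_i\le t:=\Lambda\Delta m^2F_Ja/n$. By~\eqref{eq:chi}, its indicator is at most
\[
e^{-\beta m(a-1)/4}\prod_{i\in J}\Big(\chi_i\,e^{(1-\beta/2)\|u_i\|^2/2}\Big)\cdot1\Big\{\cB(J,1),\ \sum_{i\in J}\bar g_i\le t\Big\}.
\]
Condition on $z=(z_1,\dots,z_n)$, which fixes $H$, $t$ and the $\chi_i$. Up to a factor $(2/\beta)^{q/2}$, each exponential weight changes the law of $u_i$ to $N(0,(2/\beta)I_V)$. This law is a mixture of translates of $N(0,I_V)$. Lemma~\ref{lem:anti} allows arbitrary means, so it remains valid under the new law. Together with~\eqref{eq:trunc}, it gives
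\[
\Prob(\mathcal A_{J,a}\mid z)\le\Big(\frac{C\Lambda\Delta mF_J}n\,ae^{-\beta(a-1)/4}\Big)^m\prod_{i\in J}\chi_i .
\]
Sum over $a$, using $\sum_ax_a^m\le(\sum_ax_a)^m$. By Cauchy--Schwarz, independence of the $\chi_i$, \eqref{eq:chi} and Lemma~\ref{lem:moment},
\[
\E\Big[F_J^m\prod_{i\in J}\chi_i\Big]\le(C\sqrt p)^m\big(2p^{-1/2}e^{-c_1\Delta^2}\big)^m .
\]
The powers of $p$ cancel. There are at most $(en/m)^m$ sets of size $m$, so the powers of $n$ cancel in the union bound, which equals $\sum_{m\ge1}(C\Lambda\Delta e^{-c_1\Delta^2})^m$ for a suitable $C$. This proves the lemma when the ratio of the series is at most $1/2$. Otherwise the claim is trivial after doubling $C$. \qed

\section{Supporting lemmas}

\begin{lem}[Gaussian vectors and matrices]\label{lem:gauss}
Let $\mathcal G$ be an $N\times m$ matrix with independent $N(0,1)$ entries, and let $t>0$. Each of the following has probability at most $e^{-t^2/2}$: the first column has norm above $\sqrt N+t$; the largest singular value is above $\sqrt N+\sqrt m+t$; and, if $m\le N$, the smallest singular value is below $\sqrt N-\sqrt m-t$.
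\end{lem}
\begin{proof}
The first bound is Gaussian concentration. The other two are~\cite[Theorem II.13]{DS}.
\end{proof}

\begin{lem}[Moments of a centered Wishart block]\label{lem:moment}
The variable in~\eqref{eq:FJ} satisfies $\|F_J\|_{L^{2m}}\le C\sqrt p$ for a universal constant $C$.
\end{lem}
\begin{proof}
Let $p'=p-q$ and let $H_J$ be the principal submatrix on $J$. The first term of $F_J$ is at most $\|H_J\|_F/m$. If $m\le p'$, Lemma~\ref{lem:gauss} shows that the singular values of $(z_i)_{i\in J}$ lie within a random distance $w$ of $\sqrt{p'}$, where $\|w\|_{L^{4m}}\le C\sqrt m$. Then $\|H_J\|_F\le\sqrt m(2\sqrt p\,w+w^2)$. If $m>p'$, the largest singular value $s$ satisfies $\|s\|_{L^{4m}}\le C\sqrt m$, and $\|H_J\|_F\le\sqrt{p'}s^2+p'\sqrt m$. In both cases the $L^{2m}$ norm of $\|H_J\|_F$ is at most $Cm\sqrt p$. The second term of $F_J$ is at most $1+\xi/(mp)$, where $\xi$ is chi-square with $mp'$ degrees of freedom, so that $\|\xi\|_{L^{2m}}\le mp+4m$.
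\end{proof}

\begin{lem}[Cost of a reassignment]\label{lem:move}
Let $A$ be symmetric, and let all means and the $d_{ik}$ refer to disjoint nonempty sets $G_1,\dots,G_K\subset[n]$. For a partition $G'$ of $[n]$, put $x^k=\one_{G_k'}-\one_{G_k}$ and $A^{(k)}_{ij}=A_{ij}-\bar A_{ik}-\bar A_{jk}+\tilde A_{kk}$. Then
\[
\cost(G')=\sum_k\sum_{i\in G_k'}d_{ik}-\sum_k\frac{(x^k)^TA^{(k)}x^k}{|G_k'|}.
\]
\end{lem}
\begin{proof}
Both sides are linear in $A$, so we may assume that $A$ is the Gram matrix of vectors $v_i$. Let $\bar v_k$ be their mean over $G_k$. The cost of $G_k'$ is
\[
\sum_{i\in G_k'}\|v_i-\bar v_k\|^2-\frac1{|G_k'|}\Big\|\sum_{i\in G_k'}(v_i-\bar v_k)\Big\|^2 .
\]
The inner sum equals $\sum_ix_i^k(v_i-\bar v_k)$, because the corresponding sum over $G_k$ vanishes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADHP} D.~Aloise, A.~Deshpande, P.~Hansen, and P.~Popat. NP-hardness of Euclidean sum-of-squares clustering. \emph{Mach. Learn.}, 75, 2009.
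\bibitem{AH} D.~Aloise and P.~Hansen. A branch-and-cut SDP-based algorithm for minimum sum-of-squares clustering. \emph{Pesquisa Operacional}, 29, 2009.
\bibitem{AMR} D.~Arthur, B.~Manthey, and H.~R\"oglin. Smoothed analysis of the $k$-means method. \emph{J. ACM}, 58, 2011.
\bibitem{ABCKVW} P.~Awasthi, A.~S. Bandeira, M.~Charikar, R.~Krishnaswamy, S.~Villar, and R.~Ward. Relax, no need to round: integrality of clustering formulations. In \emph{ITCS}, 2015.
\bibitem{BBS} A.~S. Bandeira, N.~Boumal, and A.~Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.}, 163, 2017.
\bibitem{BKS} A.~S. Bandeira, Y.~Khoo, and A.~Singer. Open problem: Tightness of maximum likelihood semidefinite relaxations. In \emph{COLT}, 2014.
\bibitem{BV} R.~Beier and B.~V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.}, 35, 2006.
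\bibitem{CY} X.~Chen and Y.~Yang. Cutoff for exact recovery of Gaussian mixture models. \emph{IEEE Trans. Inform. Theory}, 67, 2021. arXiv:2001.01194.
\bibitem{CO} A.~Coja-Oghlan. A spectral heuristic for bisecting random graphs. \emph{Random Structures Algorithms}, 29, 2006.
\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.
\bibitem{DK} A.~De~Rosa and A.~Khajavirad. The ratio-cut polytope and K-means clustering. \emph{SIAM J. Optim.}, 32, 2022. arXiv:2006.15225.
\bibitem{DKW} A.~De~Rosa, A.~Khajavirad, and Y.~Wang. On the power of linear programming for K-means clustering. arXiv:2402.01061, 2024.
\bibitem{DL} M.~Deza and M.~Laurent. \emph{Geometry of Cuts and Metrics}. Springer, 1997.
\bibitem{FC} Y.~Fei and Y.~Chen. Hidden integrality of SDP relaxations for sub-Gaussian mixture models. In \emph{COLT}, 2018.
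\bibitem{GV} C.~Giraud and N.~Verzelen. Partial recovery bounds for clustering with the relaxed $K$-means. \emph{Math. Stat. Learn.}, 1, 2018.
\bibitem{IMPV} T.~Iguchi, D.~G. Mixon, J.~Peterson, and S.~Villar. Probably certifiably correct $k$-means clustering. \emph{Math. Program.}, 165, 2017.
\bibitem{IKI} M.~Inaba, N.~Katoh, and H.~Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. In \emph{SoCG}, 1994.
\bibitem{LLLSW} X.~Li, Y.~Li, S.~Ling, T.~Strohmer, and K.~Wei. When do birds of a feather flock together? $k$-means, proximity, and conic programming. \emph{Math. Program.}, 179, 2020.
\bibitem{MMV} K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan. Bilu--Linial stable instances of Max Cut and Minimum Multiway Cut. In \emph{SODA}, 2014.
\bibitem{MV} D.~G. Mixon and S.~Villar. Monte Carlo approximation certificates for $k$-means clustering. arXiv:1710.00956, 2017.
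\bibitem{MVW} D.~G. Mixon, S.~Villar, and R.~Ward. Clustering subgaussian mixtures by semidefinite programming. \emph{Inf. Inference}, 6, 2017.
\bibitem{PW} J.~Peng and Y.~Wei. Approximating K-means-type clustering via semidefinite programming. \emph{SIAM J. Optim.}, 18, 2007.
\bibitem{PX} J.~Peng and Y.~Xia. A new theoretical framework for K-means-type clustering. In \emph{Foundations and Advances in Data Mining}. Springer, 2005.
\bibitem{PSW} V.~Piccialli, A.~M. Sudoso, and A.~Wiegele. SOS-SDP: an exact solver for minimum sum-of-squares clustering. \emph{INFORMS J. Comput.}, 34, 2022.
\end{thebibliography}

\end{document}
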